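\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\mathrm k}
\newcommand{\f}{\mathrm f}
\newcommand{\RG}{\mathrm G}
\newcommand{\RH}{\mathrm H}
\newcommand{\RI}{\mathrm I}
\newcommand{\RN}{\mathrm N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CG}{\mathcal G}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\SG}{\mathscr G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ep}{\mathrm{ep}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
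\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Betti--Whittaker periods and duality]{Betti--Whittaker periods and duality for all Hecke eigensystems in the cohomology of $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach Betti--Whittaker periods to every system of Hecke eigenvalues in the complex cohomology of $\GL(n)$ over a number field, and determine how they change under the contragredient. This removes the genericity, tameness and degree restrictions from a theorem of Jin, Liu and Sun.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

The Betti--Whittaker periods of a cohomological automorphic representation of $\GL_n$ and of its contragredient were first compared by Chen \cite{Ch}, for sufficiently regular cuspidal representations over $\Q$. Castellano, Chen, Darshan and Raghuram \cite{CCDR} treated all cohomological cuspidal representations over a number field, in the bottom and top degrees. Jin, Liu and Sun \cite[Theorem 1.3]{JLS} treated, in the bottom degree, the tamely isobaric representations whose infinite part is generic and cohomological. In this article we prove such a relation for every isobaric representation that contributes to cohomology, with no restriction on the degree. Some of these contributions carry only degenerate Whittaker functionals. For them the relation involves a second Gauss sum and the discriminant of the field.

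\subsection{Cohomological isobaric automorphic representations}

Let $\rk$ be a number field with $r_1$ real places, $r_2$ complex places and ad\`ele ring $\A=\rk_\infty\times\A_\f$. Let $D$ be the absolute value of its discriminant. Put $\RG=\GL_n$ and $\nu=|\det|$. Let $K_\infty$ be the standard maximal compact subgroup of $\RG(\rk_\infty)$, and set $\CX=\RG(\rk)\backslash\RG(\A)/K_\infty^0$.

For each dominant weight $\mu$, fix an irreducible algebraic representation $F_\mu$ of $\RG(\rk\otimes_\Q\C)$ with a highest weight vector $v_\mu$. Each $\sigma\in\Aut(\C)$ acts on $\bigoplus_\mu F_\mu$ by the $\sigma$-linear $\RG(\rk)$-map that permutes the $v_\mu$. It therefore acts on
\[
\RH^q(\CX):=\varinjlim_{K_\f}\RH^q\Big(\CX/K_\f,\bigoplus_\mu F_\mu\Big),
\]
and commutes with $\pi_0(\rk_\infty^\times)\times\RG(\A_\f)$. Fix a character $\varepsilon$ of $\pi_0(\rk_\infty^\times)$. By \cite[Theorem 18]{F} and \cite[Theorem 1.4]{FS}, the $\varepsilon$-isotypic part of $\RH^q(\CX)$ is the direct sum of the spaces
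\[
\RH^q(\Pi):=\RH^q_\varepsilon(\mathfrak g,K_\infty^0;F_\Pi\otimes\CA_\Pi).
\]
Here $\Pi=\Sigma_1\boxplus\dots\boxplus\Sigma_r$ runs over the regular algebraic isobaric automorphic representations, with $\Sigma_i$ cuspidal on $\GL_{n_i}(\A)$. Regular algebraic means that $\Pi_\infty$ has the infinitesimal character of $F_\mu^\vee$ for some $\mu$, and then $F_\Pi:=F_\mu$. The space $\CA_\Pi$ consists of the automorphic forms with cuspidal support $\{\Sigma_1,\dots,\Sigma_r\}$. By strong multiplicity one \cite{JS},
\[
\CR_\varepsilon:=\{\Pi:\RH^*(\Pi)\neq0\}
\]
is the set of all Hecke eigensystems that occur in $\RH^*(\CX)$ with sign $\varepsilon$.

Write $\ep(\pi)$ for the exponent of an essentially unitary representation $\pi$, so that $\pi\nu^{-\ep(\pi)}$ is unitary. The summands of a regular algebraic $\Pi$ are pairwise distinct. A set of summands of the form $\{\rho\nu^{(l-1)/2},\rho\nu^{(l-3)/2},\dots,\rho\nu^{(1-l)/2}\}$ is called a \emph{segment} of length $l$. For odd $n_i$ and a real place $v$, define
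\begin{equation}\label{sign}
\epsilon_{i,v}:=\omega_{\Sigma_i,v}(-1)\cdot(-1)^{\ep(\Sigma_i)+\frac{n-n_i}2-p_i},\qquad p_i:=\sum_{\ep(\Sigma_j)>\ep(\Sigma_i)}n_j.
\end{equation}
Here $\omega$ denotes the central character, and the power of $-1$ is an integer (Section \ref{secgraded}).

\begin{dfn}
The summand $\Sigma_i$ is \emph{defective} if $n_i$ is odd and $\epsilon_{i,v}\neq\varepsilon_v(-1)$ for some real place $v$. We call $\Pi$ \emph{paired} if its defective summands can be partitioned into segments $\{\rho\nu^{1/2},\rho\nu^{-1/2}\}$.
\end{dfn}

Such a partition is unique. For paired $\Pi$, let $d=d(\Pi)$ be the sum of the ranks of these $\rho$, and let $\chi_\Pi$ be the unitary part of the product of their central characters. If $\rk$ is totally imaginary, then every regular algebraic $\Pi$ is paired, with $d=0$ and $\chi_\Pi=1$.

\subsection{Whittaker functionals and $\Aut(\C)$-actions}

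Let $\psi=\psi_\Q\circ\mathrm{tr}$ be the standard character of $\rk\backslash\A$, and let $\RN\subset\RG$ be the upper triangular unipotent subgroup. For $a,b\geq0$ with $a+b=n$, put
\[
\psi_{a,b}(u):=\psi\Big(\sum_{p\neq a}u_{p,p+1}\Big),\qquad u\in\RN(\A).
\]
An $(\RN,\psi_{a,b})$-equivariant functional on a local or ad\`elic representation is said to have \emph{type} $(a,b)$. At Archimedean places we require continuity. The types $(n,0)$ and $(0,n)$ both describe the usual Whittaker functionals.

Let $V^q_{a,b}(\Pi)$ be the space of functionals of type $(a,b)$ on the $\RG(\A_\f)$-module $\RH^q(\Pi)$. For $\sigma\in\Aut(\C)$, let $t=t_\sigma\in\widehat\Z^\times$ be the value of the cyclotomic character, and put
\[
\mathbf t_a:=\diag(t^{a-1},\dots,t,1),\qquad \mathbf t_{a,b}:=\diag(\mathbf t_a,\mathbf t_b).
\]
The map $\sigma$ carries $\RH^q(\Pi)$ onto $\RH^q({}^\sigma\Pi)$ (Section \ref{secaut}). We obtain an action of $\Aut(\C)$ on $\bigsqcup_\Pi V^q_{a,b}(\Pi)$ by setting
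\begin{equation}\label{action}
{}^\sigma\!\Lambda({}^\sigma x):=\sigma\big(\Lambda(\mathbf t_{a,b}^{-1}.x)\big),\qquad x\in\RH^q(\Pi).
\end{equation}

\begin{thm}\label{structure}
A regular algebraic isobaric representation $\Pi$ belongs to $\CR_\varepsilon$ if and only if it is paired. In that case $V^*_{a,b}(\Pi)=0$ whenever $\max(a,b)>n-d$, and the spaces $V^q(\Pi):=V^q_{n-d,d}(\Pi)$ satisfy
\[
\sum_q\dim V^q(\Pi)\,X^q=X^{q_0}(1+X)^\alpha(1+X^3)^\beta
\]
for some $q_0\geq0$, with $\alpha$ and $\beta$ as in \eqref{alphabeta}.
\end{thm}

Thus $(n-d,d)$ is the least degenerate of these types that $\RH^*(\Pi)$ supports.

\subsection{Betti--Whittaker periods}

In Section \ref{secarch} we attach to $\Pi\in\CR_\varepsilon$ an induced representation $\RI_\infty(\Pi)$ of $\RG(\rk_\infty)$. When $d=0$ it is the standard module of $\Pi_\infty$. Kostant's theorem and Delorme's lemma give a basis $\CB^q(\Pi)$ of $\RH^q_\varepsilon(\mathfrak g,K_\infty^0;F_\Pi\otimes\RI_\infty(\Pi))$. Reversing the order of the inducing factors gives a bijection
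\[
\CB^q(\Pi)\to\CB^q(\Pi^\vee),\qquad\kappa\mapsto\kappa^\vee.
\]
Whittaker integrals of Eisenstein series yield a pairing $\langle\,\cdot\,,\cdot\,\rangle$ that embeds $V^q(\Pi)$ in the dual of this Archimedean cohomology space.

By Lemma \ref{bases}, we may fix bases $\varpi_1(\Pi),\dots,\varpi_h(\Pi)$ of the spaces $V^q(\Pi)$ such that ${}^\sigma\varpi_i(\Pi)=\varpi_i({}^\sigma\Pi)$. The next definition extends those of \cite{Ma,RS,JLS}.

\begin{dfn}
The \emph{Betti--Whittaker period} of $\Pi\in\CR_\varepsilon$ at $\kappa\in\CB^q(\Pi)$ is the column vector
\[
\Omega_\varepsilon(\Pi,\kappa):=\big(\langle\varpi_i(\Pi),\kappa\rangle\big)_{1\leq i\leq h}\in\C^h,\qquad h=\dim V^q(\Pi).
\]
\end{dfn}

These vectors span $\C^h$. With $\SG$ denoting the Gauss sum \eqref{gauss}, put
\[
\SG_\Pi:=\SG(\omega_\Pi)^{1-n+d}\cdot\SG(\chi_\Pi)^{n-2d}\cdot D^{nd/2}.
\]
Our main result is as follows.

\begin{thm}\label{main}
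The set $\CR_\varepsilon$ is stable under $\Aut(\C)$ and under $\Pi\mapsto\Pi^\vee$, and both operations preserve $d$ and $h=\dim V^q(\Pi)$. For every $\Pi\in\CR_\varepsilon$ and every $q$, there is a unique $A^q(\Pi)\in\GL_h(\C)$ such that
\[
\Omega_\varepsilon(\Pi^\vee,\kappa^\vee)=\delta(\kappa)\cdot\SG_\Pi\cdot A^q(\Pi)\,\Omega_\varepsilon(\Pi,\kappa)\qquad\text{for all }\kappa\in\CB^q(\Pi),
\]
where $\delta(\kappa)=\pm1$ is the Archimedean sign \eqref{delta}. Moreover,
\[
\sigma(A^q(\Pi))=A^q({}^\sigma\Pi)\qquad\text{for all }\sigma\in\Aut(\C).
\]
\end{thm}

In degree $q_0$ we have $h=1$ and there is only one $\kappa$, so the period is a number $\Omega_\varepsilon(\Pi)\in\C^\times$. The theorem then asserts the $\Aut(\C)$-equivariance of
\begin{equation}\label{scalar}
\CR_\varepsilon\to\C^\times,\qquad\Pi\mapsto\frac{\Omega_\varepsilon(\Pi^\vee)}{\delta(\kappa)\cdot\SG_\Pi\cdot\Omega_\varepsilon(\Pi)}.
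\end{equation}
For the representations of \cite{JLS} we have $d=0$ and $\SG_\Pi=\SG(\omega_\Pi)^{1-n}$, and this is their period relation (Remark \ref{compare}).

Two limitations should be noted. First, a cohomology class may be killed by all of $V^*(\Pi)$, as is the constant function in degree $0$ when $n\geq3$. Nothing is claimed about such classes. Second, $\delta(\kappa)$ is given in closed form when $d=0$, but for $d>0$ it contains local signs that we characterize and do not evaluate.

The idea of deducing the relation from the outer automorphism of $\GL_n$ is due to \cite{JLS} and \cite{CCDR}, and Franke's filtration is used in \cite{JLS} in the tame case. For its description by segments see Grbac and Grobner \cite{GG}. Top Fourier coefficients of isobaric sums were studied by Liu and Xu \cite{LX}, and parity conditions akin to \eqref{sign} appear for $\mathrm{SL}_3(\Z)$ in \cite{BHHM}. The main additional steps here are the isolation of one graded piece of Franke's filtration (Proposition \ref{isolate}), and the comparison of the types $(n-d,d)$ and $(d,n-d)$, which the outer automorphism interchanges (Lemma \ref{swap} and Proposition \ref{transfer}).

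\section{Preliminaries}

Root subgroups carry the self-dual measures for $\psi$. For a permutation $w$, let $\dot w$ be its Tits representative, formed along a reduced word from the matrices $\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. If $w$ maps a simple root to a simple root, then $\dot w$ matches the corresponding matrix units.

The MVW-involution of $\GL_m$ is $\theta(g)=w_m\,g^{-t}w_m^{-1}$, where $w_m\in\mathrm{SO}(m)$ is antidiagonal with entries $1,-1,1,\dots$. On matrix units,
\begin{equation}\label{thetaE}
\theta(e_{i,j})=(-1)^{j-i-1}e_{m+1-j,\,m+1-i}.
\end{equation}
Hence $\theta$ preserves the set of Tits representatives and interchanges $\psi_{a,b}$ with $\psi_{b,a}$. On a standard Levi subgroup it reverses the order of the factors and applies $\theta$ to each.

\subsection{Speh representations}

Let $\K$ be a completion of $\rk$. Let $\rho$ be an irreducible generic essentially unitary representation of $\GL_k(\K)$, assumed essentially tempered if $\K$ is Archimedean. Write $\times$ for normalized parabolic induction, and let $U(\rho,l)$ be the Langlands quotient of $\rho\nu^{(l-1)/2}\times\dots\times\rho\nu^{(1-l)/2}$. It is essentially unitary. We use the following known facts.

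\begin{itemize}
\item[(F1)] A product of irreducible essentially unitary representations with equal exponents is irreducible. If $\ep(\rho)=\ep(\rho')$, then $U(\rho,l)\times U(\rho',l)\cong U(\rho\times\rho',l)$. See \cite{T,V}.
\item[(F2)] If $\K$ is non-Archimedean, the highest derivative of $U(\rho,l)$ has order $k$ and is a twist of $U(\rho,l-1)$. See \cite[Theorem 14]{LM} and the Leibniz rule of \cite{BZ}.
\item[(F3)] Up to a scalar, $U(\rho,2)$ has a unique nonzero functional of type $(k,k)$. This follows from (F2), or from \cite[Section 4]{AGS} if $\K$ is Archimedean. The functional is obtained by embedding $U(\rho,2)$ in $\rho\nu^{-1/2}\times\rho\nu^{1/2}$, evaluating at the identity, and applying the Whittaker functionals.
\end{itemize}

\begin{lem}\label{types}
Let $\K$ be non-Archimedean, and let $j_{a,b}(\pi)$ be the dimension of the space of functionals of type $(a,b)$ on a representation $\pi$ of finite length. Then $j_{a,b}(\pi)=j_{b,a}(\pi)$. If $\pi=U(\rho_1,l_1)\times\dots\times U(\rho_s,l_s)$ with $\rho_i$ of rank $k_i$, then $j_{a,b}(\pi)=0$ whenever $\max(a,b)>\sum k_i$.
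\end{lem}

\begin{proof}
The number $j_{a,b}(\pi)$ counts the Whittaker functionals of the $b$-th derivative of $\pi$. By exactness and the Leibniz rule, $\pi\mapsto\sum j_{a,b}(\pi)X^aY^b$ is a homomorphism on the Grothendieck ring of the groups $\GL_m(\K)$, $m\geq0$. This ring is generated by Zelevinsky's representations attached to segments of supercuspidal representations \cite[Corollary 7.5]{Z}. For supercuspidals of rank $k$, the value on such a generator is $X^k+Y^k$, $X^kY^k$ or $0$, according as the length is $1$, $2$ or larger \cite[Theorem 3.5]{Z}. These polynomials are symmetric, which proves the first assertion. The second now follows from (F2).
\end{proof}

\subsection{Jacquet integrals}

For $1\leq i\leq s$, let $\tau_i$ be a representation of $\GL_{m_i}(\K)$ with a functional $\lambda_i$ of type $(a_i,b_i)$. Put $a=\sum a_i$ and $b=\sum b_i$, and let $P=MU_P$ be the standard parabolic subgroup of type $(m_1,\dots,m_s)$. Divide $\{1,\dots,a+b\}$ into consecutive intervals in two ways, with lengths
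\[
(a_s,\dots,a_1,b_s,\dots,b_1)\qquad\text{and}\qquad(a_1,b_1,\dots,a_s,b_s).
\]
Let $w$ map each interval of the first division increasingly onto the interval of the same name in the second. For $f\in\tau_1\times\dots\times\tau_s$ and $z\in\C^s$, let $f_z\in\tau_1\nu^{z_1}\times\dots\times\tau_s\nu^{z_s}$ be the flat section through $f$. When all $\mathrm{Re}(z_i-z_{i+1})$ are large, the integral
\begin{equation}\label{jacquet}
\lambda_z(f):=\int_{\RN_w(\K)}(\lambda_1\otimes\dots\otimes\lambda_s)\big(f_z(\dot wu)\big)\,\psi_{a,b}(u)^{-1}\,du,\qquad\RN_w:=\RN\cap w^{-1}\RN^tw,
\end{equation}
converges and defines a functional of type $(a,b)$.

A \emph{framing} of a representation of $\GL_m(\K)$ is a pair $(\lambda^+,\lambda^-)$ of nonzero functionals of types $(m-d,d)$ and $(d,m-d)$, for some $d\leq m/2$. We call $U(\rho,l)$ \emph{elementary} if $l\leq2$, and we frame it with $d=(l-1)k$ and $\lambda^+=\lambda^-$. For framed $\tau_i$, formula \eqref{jacquet} gives two functionals $\lambda_z^\pm$, attached to two permutations $w^\pm$.

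\begin{lem}\label{local}
Let $\tau_i=U(\rho_i,l_i)$ be elementary, with $\ep(\rho_1)\geq\dots\geq\ep(\rho_s)$.

\noindent\textup{(a)} The functionals $\lambda_z^\pm$ continue holomorphically to $z=0$, and their values $\lambda^\pm$ there are nonzero.

\noindent\textup{(b)} Let $\K$ be non-Archimedean. Then $\lambda^\pm$ spans the space of functionals of its type. It is nonzero on the space $Y^\pm$ of sections that vanish on the boundary of the cell $Pw^\pm\RN$, and on $Y^\pm$ it is given by \eqref{jacquet} with $z=0$, which is a finite sum.

\noindent\textup{(c)} For unramified data and the normalized spherical section $f$, we have $\lambda_z^\pm(f)=\mathcal L(z)^{-1}$, where
\[
\mathcal L(z):=\prod_{i<j}\prod_xL(z_i-z_j+x,\rho_i\times\rho_j^\vee)
\]
and $x$ runs over $\{1\}$, $\{\frac32\}$ or $\{1,2\}$ according as $l_i+l_j$ is $2$, $3$ or $4$. In particular $\lambda^+(f)=\lambda^-(f)\neq0$.
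\end{lem}

\begin{proof}
Fix a sign and drop it from the notation. Note that $\max(a,b)=\sum k_i$.

Let $\K$ be non-Archimedean. We adapt the argument of Casselman and Shalika \cite{CS}. Consider a cell $Pw'\RN$ with $w'$ of minimal length, and let $i(p)$ be the index of the block of $M$ that contains $w'(p)$. The cell supports a functional of type $(a,b)$ only if $\psi_{a,b}$ is trivial on $\RN\cap w'^{-1}U_Pw'$. This means that $i(p)\geq i(p+1)$ for all $p\neq a$. Then $w'$ is the permutation attached to some decompositions $m_i=a_i'+b_i'$ with $\sum a_i'=a$, and the cell contributes $\prod_ij_{a_i',b_i'}(\tau_i)$ dimensions. By Lemma \ref{types} this vanishes unless all $a_i',b_i'\leq k_i$, which forces $w'=w$. By (F3) the cell of $w$ contributes one dimension.

The same vanishing holds when $\bigotimes\tau_i$ is twisted by the universal unramified character of $M$. So for each $f$ there is a compact open subgroup of $\RN(\K)$, independent of $z$, over which the $\psi_{a,b}^{-1}$-average of $f_z$ vanishes on the boundary of the cell. Averaging does not change $\lambda_z(f)$, and it makes \eqref{jacquet} a finite sum. Hence $\lambda_z(f)$ is entire.

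For any $\K$, embed each $U(\rho_i,2)$ as in (F3). Then \eqref{jacquet} is a composite of two maps. The first is the standard intertwining operator that moves the slot $a_j$ past the slot $b_i$ for all $i<j$. The second is the usual Jacquet integral of $\GL_a\times\GL_b$. If the slots $b_i$ and $a_j$ are both nonempty, the exponent in $b_i$ exceeds that in $a_j$ by at least $\frac12$. For Archimedean $\K$ the representations in the slots are essentially tempered. So the intertwining operator converges near the closed cone $\mathrm{Re}\,z_1\geq\dots\geq\mathrm{Re}\,z_s$, while the Jacquet integral is entire \cite[Chapters 10 and 15]{W}. This proves holomorphy in all cases.

The cell is locally closed. Hence any compactly supported smooth function of $u\in\RN_w(\K)$ can be realized as $f(\dot wu)$, and so $\lambda\neq0$. This completes (a) and (b).

For (c), apply the Gindikin--Karpelevich and Casselman--Shalika formulas to the two maps above. Write $L(x)=L(z_i-z_j+x,\rho_i\times\rho_j^\vee)$. The pair $i<j$ contributes $L(1)^{-1}$ if $l_i+l_j=2$, and $\frac{L(1)}{L(2)}L(1)^{-2}$ if $l_i+l_j=4$. If $l_i+l_j=3$, it contributes $L(\frac32)^{-1}$ for one sign and $\frac{L(1/2)}{L(3/2)}L(\frac12)^{-1}$ for the other. Finally, the local Rankin--Selberg factors of unitary generic representations have no pole with real part at least $1$ \cite{JS}.
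\end{proof}

We call $(\tau_1\times\dots\times\tau_s,\lambda^+,\lambda^-)$ the \emph{framed product}. Its framing is determined by the ordered factors up to a common scalar. It has the following properties.

\begin{itemize}
\item[(P1)] Consecutive factors may be replaced by their framed product. Indeed, $w$ is the product of the inner and outer permutations, and the lengths add. So Fubini's theorem applies in the range of convergence. One then continues analytically, first in the inner and then in the outer variables.
\item[(P2)] The framed product of elementary representations with the same $l$ and the same exponent is elementary. This holds by (F1), because the two integrals coincide.
\item[(P3)] Framed products commute with twisting by a character of the determinant. Pulling back by $\theta$ reverses the order of the factors, replaces them by their contragredients, and interchanges $\lambda^+$ and $\lambda^-$. Both statements are read off from \eqref{jacquet}.
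\end{itemize}

\begin{lem}\label{swap}
Let $\K$ be Archimedean. Let $\rho$ and $\rho'$ have ranks $k$ and $k'$ and equal exponents. Suppose that the entries of their infinitesimal characters differ by elements of $\frac12+\Z$. Then there is an isomorphism
\[
\rho'\times U(\rho,2)\to U(\rho,2)\times\rho'
\]
that preserves $\lambda^+$ and multiplies $\lambda^-$ by $(-1)^{kk'}$. If $\K=\R$, then $kk'$ is even.
\end{lem}

\begin{proof}
For generic $\pi,\pi'$, put $\gamma(\pi,\pi')=\gamma(0,\pi\times\pi'^\vee,\psi)$. By Shahidi \cite[Theorem 3.1]{Sh2}, the standard intertwining operator $M:\pi\times\pi'\to\pi'\times\pi$ and the Jacquet integrals, all formed with Tits representatives, satisfy $J\circ M=\gamma(\pi,\pi')^{-1}J$. (The convention with $\psi^{-1}$ in place of $\psi$ would lead to the same conclusion.)

Put $\rho_\pm=\rho\nu^{\pm1/2}$ and $\pi=\rho'\nu^z$, with $z$ in general position. Consider
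\[
X_1=\pi\times\rho_-\times\rho_+,\qquad X_2=\rho_-\times\pi\times\rho_+,\qquad X_3=\rho_-\times\rho_+\times\pi.
\]
Let $M_{ij}:X_i\to X_j$ be the standard operators. Let $J_1$ and $J_2$ be the functionals given by the Jacquet integral in the first two and in the last two factors respectively. The framing of $\pi\times U(\rho,2)\subset X_1$ is $(J_1,J_2M_{12})$, and that of $U(\rho,2)\times\pi\subset X_3$ is $(J_1M_{32},J_2)$.

The operator $M_{32}M_{23}$ is a scalar. Applying $J_2$ shows that this scalar is $\gamma(\pi,\rho_+)^{-1}\gamma(\rho_+,\pi)^{-1}$. The operator $M(z):=\gamma(\pi,\rho_+)M_{23}M_{12}$ maps $\pi\times U(\rho,2)$ to $U(\rho,2)\times\pi$, and satisfies
\[
J_2M(z)=J_2M_{12},\qquad J_1M_{32}M(z)=\big(\gamma(\rho_+,\pi)\gamma(\pi,\rho_-)\big)^{-1}J_1.
\]
Let $\phi$ be the tensor product of the Langlands parameters of $\rho$ and $\rho'^\vee$. Then
\[
\gamma(\rho_+,\pi)\gamma(\pi,\rho_-)=\gamma(\tfrac12-z,\phi,\psi)\,\gamma(\tfrac12+z,\phi^\vee,\psi)=(\det\phi)(-1).
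\]
By assumption, $\phi|_{\C^\times}$ is a sum of $kk'$ characters $(x/\bar x)^e$ with $e\in\frac12+\Z$. If $\K=\C$, this gives $(\det\phi)(-1)=(-1)^{kk'}$. If $\K=\R$, then $\phi$ is a sum of two-dimensional representations with trivial determinant, so $kk'$ is even and $\det\phi=1$.

At $z=0$ both products are irreducible by (F1), so the leading Laurent coefficient of $M(z)$ on $\pi\times U(\rho,2)$ is an isomorphism. Since $M(z)$ preserves $\lambda_z^-$, Lemma \ref{local}(a) shows that its order at $z=0$ is zero. Thus $(-1)^{kk'}M(0)$ is as required.
\end{proof}

\subsection{Cohomology of induced representations}

For a representation $Y$ of a standard Levi subgroup $L$ of $\RG(\rk_\infty)$, put
\[
\RH^*_\varepsilon(Y):=\RH^*(\mathfrak l,L\cap K_\infty;Y\otimes(\varepsilon\circ\det)).
\]
Let $R=LU_R$ be a standard parabolic subgroup, whose shape may vary with the place. Let $\tau$ be a representation of $L$ with a generalized infinitesimal character that induces the infinitesimal character of $F_\mu^\vee$. Write $\tilde\tau$ for the twist of $\tau$ by the square root of the modulus character of $R$.

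By Kostant's theorem, exactly one irreducible constituent $E$ of $\RH^*(\mathfrak u_R,F_\mu)$ has infinitesimal character dual to that of $\tilde\tau$. It has the highest weight vector
\begin{equation}\label{kostant}
v_E:=e_\Phi^*\otimes\dot y.v_\mu.
\end{equation}
Here $y$ is the corresponding Kostant representative and $\Phi$ is the set of positive roots that $y^{-1}$ makes negative. The vector $e^*_\Phi$ is the exterior product of the dual matrix units indexed by $\Phi$, ordered first by the embedding $\rk\to\C$ (in a fixed order) and then lexicographically. Shapiro's lemma and the Hochschild--Serre spectral sequence give Delorme's canonical isomorphism \cite[Theorem III.3.3]{BW}
\begin{equation}\label{delorme}
\RH^q_\varepsilon\big(F_\mu\otimes\Ind_R^{\RG(\rk_\infty)}\tau\big)=\RH_\varepsilon^{q-|\Phi|}(E\otimes\tilde\tau).
\end{equation}

\subsection{The Gauss sum}

Let $\omega$ be a Hecke character. Choose $y\in\A_\f^\times$ such that $\psi(y\,\cdot)$ and the finite part of $\omega$ have the same conductor. Using the Haar measure of volume one on the unit group $\widehat{\mathcal O}^\times$ of $\A_\f^\times$, put
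\begin{equation}\label{gauss}
\SG(\omega):=\int_{\widehat{\mathcal O}^\times}\omega(yx)^{-1}\psi(yx)\,dx\in\C^\times.
\end{equation}
Then $\SG(1)=1$. For algebraic $\omega$, a change of variable gives
\begin{equation}\label{gausssigma}
\sigma(\SG(\omega))=\sigma(\omega(t_\sigma))\cdot\SG({}^\sigma\omega).
\end{equation}

\section{Franke's filtration}

In this section we prove Theorem \ref{structure}. Let $\Pi$ be regular algebraic and isobaric, and put $F=F_\Pi$.

\subsection{Partitions into segments}

By \cite{MW1}, the discrete spectrum of the general linear groups consists of the representations $U(\rho,l)=\bigotimes_vU(\rho_v,l)$ with $\rho$ cuspidal, each occurring once. A partition $S$ of the summands of $\Pi$ into segments therefore determines representations $\Delta_i=U(\rho_i,l_i)$ for $1\leq i\leq s$. Let $k_i$ be the rank of $\rho_i$, and put $m_i=k_il_i$. Order the $\Delta_i$ by weakly decreasing exponent, and put $\Delta=\bigotimes\Delta_i$.

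Let $P=MU_P$ be the standard parabolic subgroup of type $(m_1,\dots,m_s)$. Let $Q=LU_Q\supset P$ be obtained by merging the blocks of equal exponent. With $\C[\mathfrak a_P]$ denoting the polynomials in the functions $\log\nu$ of the blocks of $M$, set
\[
\RI_S:=\Ind_{P(\A)}^{\RG(\A)}\Delta\ \subset\ \CG_S:=\Ind_{P(\A)}^{\RG(\A)}(\C[\mathfrak a_P]\otimes\Delta).
\]
The Eisenstein series from $P$ to $Q$ are holomorphic at the point in question, which is unitary up to a character of $L(\A)$. Since the $\Delta_i$ are pairwise distinct, these series and their derivatives embed $\CG_S$ in the space of automorphic forms on $L(\rk)U_Q(\A)\backslash\RG(\A)$. We identify $\RI_S$ and $\CG_S$ with their images. By the functional equation \cite[IV.1.10]{MW2}, the images do not depend on the chosen order. Finally, put
\[
\hgt(S):=\sum_{i<j}m_im_j\,|\ep(\Delta_i)-\ep(\Delta_j)|.
\]
This is the pairing of the exponent of $\Delta$ with the sum of the positive coroots.

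In our situation, Franke's theorem takes the following form (\cite[Theorem 14]{F} and \cite[Theorem 1.4]{FS}; for this indexing see \cite[Proposition 3.5]{JLS}). The representation $\CA_\Pi$ has a finite increasing filtration $\{\CA_{\leq x}\}_{x\in\R}$ from $0$ to $\CA_\Pi$, with
\begin{equation}\label{franke}
\CA_{\leq x}/\CA_{<x}\cong\bigoplus_{\hgt(S)=x}\CG_S.
\end{equation}
The isomorphism is given by taking the constant terms along the groups $Q$ and projecting to the relevant central exponents.

\subsection{Cohomology of the graded pieces}\label{secgraded}

\begin{lem}\label{graded}
We have $\RH^*_\varepsilon(F\otimes\CG_S)=\overline\RH{}^*_S\otimes\RI_{S,\f}$, where $\overline\RH{}^*_S$ is a quotient of $\RH^*_\varepsilon(F\otimes\RI_{S,\infty})$ and the quotient map is induced by $\RI_S\subset\CG_S$. Passing to this quotient divides the Poincar\'e polynomial by $(1+X)^s$.
\end{lem}

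\begin{proof}
Apply \eqref{delorme} to $P(\rk_\infty)$. The group $M(\rk_\infty)$ is the product of the central subgroup $\exp\mathfrak a_P\cong\R^s$ and a subgroup that acts trivially on $\C[\mathfrak a_P]$. The former acts trivially on $E\otimes\tilde\Delta$. Now $\RH^*(\mathfrak a_P;\C)=\wedge^*\mathfrak a_P^*$, whereas $\RH^*(\mathfrak a_P;\C[\mathfrak a_P])$ consists of the constants in degree $0$. The K\"unneth formula gives the lemma.
\end{proof}

Each $\Sigma_i\nu^{(n-n_i)/2}$ is regular algebraic and cuspidal. By Clozel's purity lemma \cite[Lemme 4.9]{Cl}, its Archimedean components are essentially tempered. So at a complex place, $\Sigma_{i,v}$ is a product of characters of exponent $\ep(\Sigma_i)$. At a real place, regularity shows that it is a product of $\lfloor n_i/2\rfloor$ discrete series of $\GL_2(\R)$ and, if $n_i$ is odd, one character, all of that exponent.

Suppose that $r_1>0$. Then the exponent of a summand of odd rank is an entry of the infinitesimal character at a real place. Consequently,
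\begin{equation}\label{distinct}
\text{the summands of odd rank have distinct exponents, all in }\Z+\tfrac{n-1}2.
\end{equation}
If $\Sigma_i=\Sigma_j\nu$ has odd rank, then $p_j\equiv p_i+1\pmod2$ by \eqref{distinct}, and hence $\epsilon_{i,v}=\epsilon_{j,v}$. So either all members of a segment are defective or none is.

\begin{lem}\label{parity}
\textup{(a)} If $S$ contains a defective segment of odd length, then $\overline\RH{}^*_S=0$.

\noindent\textup{(b)} Let $\Pi$ be paired, and let $S_0$ consist of the defective pairs and the remaining singletons. Then $\overline\RH{}^*_{S_0}$ has Poincar\'e polynomial $X^{q_0}(1+X)^\alpha(1+X^3)^\beta$ for some $q_0$, where
\begin{equation}\label{alphabeta}
\alpha=\sum_{i=1}^s\big(r_1\lceil k_i/2\rceil+r_2k_i-1\big),\qquad\beta=\sum_{l_i=2}\big(r_1\lfloor k_i/2\rfloor+r_2k_i\big).
\end{equation}
\end{lem}

\begin{proof}
Let $v$ be real, and let $\Delta_j=U(\Sigma_i,l)$ with $n_i$ and $l$ odd. Put $p=m_1+\dots+m_{j-1}$. The centre of the $j$-th block of $M(\rk_v)$ acts on $E$ by $x\mapsto x^{-m_je}$, where $e=\ep(\Sigma_i)+\frac{n-m_j}2-p\in\Z$. So its element $-1$ acts on $E\otimes\tilde\Delta$ by $\omega_{\Sigma_i,v}(-1)(-1)^e$.

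By \eqref{distinct}, every other segment of odd-rank summands lies entirely above or entirely below this one. Hence $p_i\equiv p+\frac{l-1}2\pmod 2$. Since $\frac{n-m_j}2=\frac{n-n_i}2-n_i\frac{l-1}2$, the scalar just computed equals $\epsilon_{i,v}$. By \eqref{delorme}, the cohomology vanishes unless $\epsilon_{i,v}=\varepsilon_v(-1)$. This proves (a).

For (b), use (F1) to write each Archimedean $\Delta_{i,v}$ as a product of the representations in the table below, and apply \eqref{delorme}. In the table $\xi$ is a character, $\pi$ is a discrete series of $\GL_2(\R)$, and the Poincar\'e polynomials are given up to a power of $X$ (see \cite{VZ}, and \cite{Sp} for $U(\pi,2)$).
\[
\begin{array}{ll}
\xi\text{ on }\GL_1(\R)&1+X\text{ for one sign, }0\text{ for the other}\\
\pi\text{ or }\xi\circ\det\text{ on }\GL_2(\R)\quad&1+X\text{ for each sign}\\
U(\pi,2)\text{ on }\GL_4(\R)&(1+X)(1+X^3)\text{ for each sign}\\
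\xi\text{ on }\GL_1(\C)&1+X\\
\xi\circ\det\text{ on }\GL_2(\C)&(1+X)(1+X^3)
\end{array}
\]
The first row arises only from singletons $\Sigma_i$ of odd rank. By the computation above, the sign for which such a singleton has cohomology at $v$ is $\epsilon_{i,v}$. This equals $\varepsilon_v(-1)$, because $\Sigma_i$ is not defective. Multiplying the polynomials and dividing by $(1+X)^s$ proves (b).
\end{proof}

\subsection{The leading piece}

If $\Pi$ is not paired, then every $S$ contains a defective segment of odd length. So $\RH^*(\Pi)=0$ by \eqref{franke} and Lemma \ref{parity}. From now on $\Pi$ is paired, and the symbols $\Delta$, $P$, $Q$, $\RI=\RI(\Pi)$ and $\overline\RH{}^*$ refer to $S_0$. Put $d_i=(l_i-1)k_i$, so that $\sum d_i=d$ and $\sum k_i=n-d$.

\begin{prp}\label{isolate}
The filtration induces a canonical $\RG(\A_\f)$-homomorphism
\[
c:\RH^q(\Pi)\to\overline\RH{}^q\otimes\RI_\f.
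\]
If $\max(a,b)\geq n-d$, then composition with $c$ is a bijection on functionals of type $(a,b)$.
\end{prp}

\begin{proof}
Suppose that $S\neq S_0$ and $\overline\RH{}^*_S\neq0$. By Lemma \ref{parity}(a), $S$ is obtained from $S_0$ by merging segments. This has two consequences.

First, $\hgt(S)<\hgt(S_0)$. Indeed, merging replaces distinct exponents by their weighted mean. This removes some positive terms from $\hgt$, and by the triangle inequality it does not increase the sum of the others.

Second, the sum of the $k_i$ for $S$ is less than $n-d$. So $\RI_{S,\f}$ has no nonzero functional of type $(a,b)$, by Lemma \ref{types}.

Put $x=\hgt(S_0)$. The first consequence gives
\[
\RH^q(\Pi)=\RH^q_\varepsilon(F\otimes\CA_{\leq x})\qquad\text{and}\qquad\RH_\varepsilon^q(F\otimes\CA_{\leq x}/\CA_{<x})=\overline\RH{}^q\otimes\RI_\f.
\]
This defines $c$. Its kernel and cokernel are subquotients of $\RH^*_\varepsilon(F\otimes\CA_{<x})$. The functor of $(\RN(\A_\f),\psi_{a,b})$-coinvariants is exact, since $\RN(\A_\f)$ is a union of compact open subgroups. By the second consequence it kills $\RH^*_\varepsilon(F\otimes\CA_{<x})$, and so it turns $c$ into an isomorphism.
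\end{proof}

By Lemma \ref{types}, $\RI_\f$ has no nonzero functional of type $(a,b)$ with $\max(a,b)>n-d$. By Lemma \ref{local}(b) and (c), it has exactly a line of functionals of each of the types $(n-d,d)$ and $(d,n-d)$. Together with Lemma \ref{parity}(b) and Proposition \ref{isolate}, this proves Theorem \ref{structure}.

\section{Betti--Whittaker periods}

\subsection{Eisenstein series}

Write $\psi^+=\psi_{n-d,d}$ and $\psi^-=\psi_{d,n-d}$, and define $\mathbf t^\pm$ and $V^q_\pm(\Pi)$ in the same way. The Fourier coefficient of type $(k_i,d_i)$ on $\Delta_i$ is nonzero. For $l_i=2$ this holds because the constant term of $\Delta_i$ is cuspidal, hence generic. By local uniqueness the coefficient is a product of local functionals. We use these to frame the $\Delta_{i,v}$, and we let $(\lambda_v^+,\lambda_v^-)$ be the framing of their product.

\begin{prp}\label{eis}
Let $\mathrm{Eis}(\phi_z)$ be the Eisenstein series on $\RG(\A)$ attached to a $K_\infty$-finite vector $\phi\in\RI$. The functions
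\[
z\mapsto\int_{\RN(\rk)\backslash\RN(\A)}\mathrm{Eis}(\phi_z)(u)\,\psi^\pm(u)^{-1}\,du
\]
are holomorphic at $z=0$. Their values $\lambda^\pm(\phi)$ do not depend on the chosen order of the $\Delta_i$. If $\phi=\otimes\phi_v$ and $T$ is a sufficiently large finite set of places, then
\begin{equation}\label{euler}
\lambda^\pm(\phi)=\mathcal L^T(0)^{-1}\prod_{v\in T}\lambda_v^\pm(\phi_v),
\end{equation}
where $\mathcal L^T$ is the Euler product outside $T$ of the factors in Lemma \ref{local}\textup{(c)}, and $\mathcal L^T(0)\in\C^\times$.
\end{prp}

\begin{proof}
In the range of convergence, unfold along the Bruhat decomposition. A Fourier coefficient of $\Delta_i$ vanishes if some local component has no functional of its type. So the analysis of cells in the proof of Lemma \ref{local} leaves only the cell of $w^\pm$. This cell contributes the product of the integrals \eqref{jacquet}.

For $i<j$ we have $\ep(\rho_i)\geq\ep(\rho_j)$, and $\rho_i\not\cong\rho_j$ when $l_i=l_j$. By \cite{JS} and \cite[Theorem 5.2]{Sh1}, every factor of $\mathcal L^T(z)$ is therefore holomorphic and nonzero at $z=0$. Lemma \ref{local} now gives the holomorphy and \eqref{euler}.

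Two orders are related by an intertwining operator between factors of equal exponent, which is holomorphic at $z=0$. By the functional equation, it is compatible with the Eisenstein series both to $Q$ and to $\RG$. This proves the independence.
\end{proof}

The Eisenstein series itself may have a pole at $z=0$. Only the two Fourier coefficients above are used.

\subsection{Archimedean classes and the period pairing}\label{secarch}

The representation $\Upsilon:=\Ind_{(P\cap L)(\A)}^{L(\A)}\Delta$ is irreducible by (F1), and $\RI=\Ind_{Q(\A)}^{\RG(\A)}\Upsilon$. We divide $\Upsilon_\infty$ into \emph{pieces} $\tau_j$ as follows.

\begin{itemize}
\item At a real place, the pieces are the tensor factors of $\Upsilon_v$, in order of decreasing exponent. Each has the form $\rho'\times U(\rho,2)$, where one factor may be absent, and we frame it as this product.
\item At a complex place, fix an identification $\rk_v=\C$. Then $\Upsilon_v$ is induced from characters $\det^e\overline{\det}{}^{e'}$ of groups $\GL_1(\C)$ and $\GL_2(\C)$. These elementary representations are the pieces. We arrange them in decreasing lexicographic order of $(e+e',e)$. By regularity there are no ties.
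\end{itemize}

Let $R\subset Q(\rk_\infty)$ be the corresponding standard parabolic subgroup. Define
\[
\RI_\infty(\Pi):=\Ind_R^{\RG(\rk_\infty)}\bigotimes_j\tau_j,
\]
with the product framing $(\lambda_\infty^+,\lambda_\infty^-)$.

In \eqref{delorme}, write $E=\bigotimes E_j$, in such a way that $v_E$ is the tensor product of the fixed highest weight vectors. Up to isomorphism, $E_j\otimes\tilde\tau_j$ does not change when $\tilde\tau_j$ is twisted by an algebraic character. For each class of pieces modulo such twists, we fix once and for all one framed model. We realize all members of the class on that space with that framing, and likewise their coefficient systems on one space with one highest weight vector. We also fix any homogeneous basis of $\RH^*_\varepsilon(E_j\otimes\tilde\tau_j)$ for each class.

Let $\CB^q(\Pi)$ consist of the classes of degree $q$ that correspond under \eqref{delorme} to the K\"unneth products $\kappa=\bigotimes_j\kappa_j$ of these basis vectors. The factors are ordered first by place, in a fixed order, and then as above.

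Let $\eta$ be the number of pairs of pieces that lie at the same complex place, have the same exponent, and consist of a character of $\GL_1(\C)$ preceding a character of $\GL_2(\C)$. Let $(\lambda_\f^+,\lambda_\f^-)$ be the finite part of \eqref{euler}, including the factor $\mathcal L^T(0)^{-1}$.

\begin{lem}\label{model}
There is an isomorphism $\RI\cong\RI_\infty(\Pi)\otimes\RI_\f$, induced from an isomorphism of representations of $L(\rk_\infty)$, under which
\[
\lambda^+=\lambda_\infty^+\otimes\lambda_\f^+\qquad\text{and}\qquad\lambda^-=(-1)^\eta\,\lambda_\infty^-\otimes\lambda_\f^-.
\]
\end{lem}

\begin{proof}
Consider factors of equal exponent in $\Delta_{1,v}\times\dots\times\Delta_{s,v}$. By (P1), (P2) and (F3), adjacent factors with the same $l$ may be merged, split or interchanged. This changes the framing only by a common scalar. Adjacent factors with different $l$ may be interchanged by Lemma \ref{swap}, whose hypothesis holds because $\Pi$ is algebraic. At a real place no sign arises.

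At a complex place, each interchange of a character of $\GL_1$ with a character of $\GL_2$ changes the relative sign of $\lambda^+$ and $\lambda^-$. In the initial order, the number of pairs of the kind counted by $\eta$ is a sum of terms $k_ik_j$ with $l_i=1$, $l_j=2$ and $\ep(\rho_i)=\ep(\rho_j)$. Since $l_j=2$ forces $\rk$ to have a real place, each term is even by Lemma \ref{swap}. The total sign is therefore $(-1)^\eta$. Finally, we absorb the common scalar in the isomorphism.
\end{proof}

By Proposition \ref{isolate}, each $\Lambda\in V^q_+(\Pi)=V^q(\Pi)$ is uniquely of the form
\begin{equation}\label{xi}
\Lambda=(\xi_\Lambda\otimes\lambda_\f^+)\circ c,\qquad\xi_\Lambda\in(\overline\RH{}^q)^\vee\subset\RH^q_\varepsilon(F\otimes\RI_\infty(\Pi))^\vee.
\end{equation}
The pairing of the Introduction is $\langle\Lambda,\kappa\rangle:=\xi_\Lambda(\kappa)$. Since $\Upsilon$ is irreducible, the map $\mathrm{id}\otimes\lambda_\f^+:\RI\to\RI_\infty(\Pi)$ is determined by $\lambda^+$ and $\lambda_\infty^+$. So the pairing depends neither on the order of the $\Delta_i$ nor on the local factorizations.

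\subsection{$\Aut(\C)$-actions}\label{secaut}

By \cite[Th\'eor\`eme 3.13]{Cl}, we may define
\[
{}^\sigma\Sigma_i:={}^\sigma\big(\Sigma_i\nu^{\frac{n-n_i}2}\big)\nu^{-\frac{n-n_i}2}\qquad\text{and}\qquad{}^\sigma\Pi:={}^\sigma\Sigma_1\boxplus\dots\boxplus{}^\sigma\Sigma_r.
\]
The stabilizer of $\Pi$ is $\Aut(\C/\Q(\Pi))$ for a number field $\Q(\Pi)$. By \cite[Theorem 4.3]{FS}, $\sigma$ maps $\RH^q(\Pi)$ onto $\RH^q({}^\sigma\Pi)$.

The operation $\Sigma_i\mapsto{}^\sigma\Sigma_i$ preserves exponents and commutes with twisting by $\nu$. If $r_1>0$, the unitary part of $\omega_{\Sigma_i}$ has finite order, and $\sigma$ acts on its values. Hence the signs \eqref{sign} are preserved, and $S_0$ is carried to the corresponding partition for ${}^\sigma\Pi$. In particular,
\[
d({}^\sigma\Pi)=d(\Pi),\qquad\omega_{{}^\sigma\Pi}={}^\sigma\omega_\Pi,\qquad\chi_{{}^\sigma\Pi}={}^\sigma\chi_\Pi.
\]

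\begin{lem}\label{bases}
The spaces $V^q(\Pi)$, $\Pi\in\CR_\varepsilon$, have an $\Aut(\C)$-equivariant family of bases.
\end{lem}

\begin{proof}
The space $\RH^q(\Pi)$ is spanned by vectors fixed by $\Aut(\C/\Q(\Pi))$ \cite[Lemme 3.2.1]{Cl}. Choose such vectors $x_1,\dots,x_h$ for which evaluation $V^q(\Pi)\to\C^h$ is bijective. The $\sigma\in\Aut(\C/\Q(\Pi))$ for which $\mathbf t^+$ fixes every $x_i$ include all those that fix a certain finite Galois extension of $\Q(\Pi)$. By \eqref{action}, they fix the basis dual to the $x_i$. Hilbert's Theorem 90 then gives a basis fixed by $\Aut(\C/\Q(\Pi))$. We transport it along the orbit of $\Pi$.
\end{proof}

In the notation of \eqref{xi}, define an isomorphism
\[
\CT:V^q_+(\Pi)\to V^q_-(\Pi),\qquad\Lambda\mapsto(\xi_\Lambda\otimes\lambda_\f^-)\circ c.
\]
It is independent of choices, for the same reason as the pairing.

\begin{prp}\label{transfer}
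The maps $D^{nd/2}\,\CT$ commute with the action of $\Aut(\C)$.
\end{prp}

\begin{proof}
We first claim that
\begin{equation}\label{anyB}
\CT(\lambda_\f^+\circ B)=\lambda_\f^-\circ B\qquad\text{for all }B\in\Hom_{\RG(\A_\f)}(\RH^q(\Pi),\RI_\f).
\end{equation}
For finite $v$, let $Z_v^\pm$ be the largest subrepresentation of $\RI_v$ killed by $\lambda_v^\pm$. By exactness and Lemma \ref{local}(b), it is also the largest one that has no nonzero functional of the type of $\lambda_v^\pm$. So $Z_v^+=Z_v^-$ by Lemma \ref{types}. The largest subrepresentation of $\RI_\f$ killed by $\lambda_\f^\pm$ is the kernel of $\RI_\f\to\bigotimes'\RI_v/Z_v^\pm$, and is thus independent of the sign. Apply this to the image of $B-(\xi_\Lambda\otimes\mathrm{id})\circ c$, where $\Lambda=\lambda_\f^+\circ B$. This proves \eqref{anyB}.

Let $\Delta'$ be the inducing datum of ${}^\sigma\Pi$, ordered like $\Delta$. At a finite place, each $\tilde\Delta_i$ is either a representation $\Sigma_j\nu^{(n-n_j)/2+p}$ with $p\in\Z$, or the unique irreducible quotient of the unnormalized induction of two such representations. Hence there is a $\sigma$-linear isomorphism $\mathbf s=\otimes\mathbf s_v:\tilde\Delta_\f\to\tilde\Delta'_\f$. It induces a $\sigma$-linear isomorphism $\mathbf s:\RI_\f(\Pi)\to\RI_\f({}^\sigma\Pi)$. By uniqueness,
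\[
\sigma\circ\lambda^\pm_{\f,\Pi}\circ(\mathbf t^\pm)^{-1}\circ\mathbf s^{-1}=C^\pm\cdot\lambda^\pm_{\f,{}^\sigma\Pi}\qquad\text{with }C^\pm\in\C^\times.
\]
Applying \eqref{anyB} to $\mathbf s\circ B\circ\sigma^{-1}$ gives ${}^\sigma(\CT\Lambda)=(C^-/C^+)\,\CT({}^\sigma\!\Lambda)$. It remains to show that
\begin{equation}\label{ratio}
C^-/C^+=\big(\sigma(\sqrt D)/\sqrt D\big)^{nd}.
\end{equation}

We compute this ratio place by place. The places outside $T$ contribute $1$, by Lemma \ref{local}(c). At a finite place $v\in T$ we evaluate on the spaces $Y^\pm$ of Lemma \ref{local}(b), which are respected by $\mathbf s$ and $\mathbf t^\pm$. Let $\lambda_\Delta$ be the functional on $\Delta_v$ that occurs in \eqref{jacquet}. Substituting $u\mapsto(\mathbf t^\pm)^{-1}u\,\mathbf t^\pm$ in the finite sum, we find
\[
\sigma\big(\lambda_v^\pm((\mathbf t^\pm)^{-1}.f)\big)=\int_{\RN_{w^\pm}(\rk_v)}\sigma\big(\lambda_\Delta((\mathbf m^\pm)^{-1}.f(\dot w^\pm u))\big)\,\psi^\pm(u)^{-1}\,\sigma(du),
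\]
where $\mathbf m^\pm=w^\pm\mathbf t^\pm(w^\pm)^{-1}$.

Put $k_{<i}=\sum_{j<i}k_j$ and $d_{<i}=\sum_{j<i}d_j$. The $i$-th blocks of $\mathbf m^+$ and $\mathbf m^-$ are
\[
\diag(t^{k_{<i}}\mathbf t_{k_i},\,t^{d_{<i}}\mathbf t_{d_i})\qquad\text{and}\qquad\diag(t^{d_{<i}}\mathbf t_{d_i},\,t^{k_{<i}}\mathbf t_{k_i}).
\]
They are equal if $l_i=1$. If $l_i=2$, they differ by $\diag(x1_{k_i},x^{-1}1_{k_i})$ with $x$ a unit, and this element fixes the functional in (F3). So the right hand sides for the two signs are Jacquet integrals of $\mathbf sf$, formed with one and the same functional on $\Delta'_v$.

Only the measures remain. The self-dual measure on $\rk_v$ is $D_v^{-1/2}$ times a $\Q$-valued measure, where $D_v$ is the norm of the local different and $\prod_vD_v=D$. Therefore $C^-/C^+$ is the sign $\sigma(\sqrt D)/\sqrt D$ raised to the power
\[
\dim\RN_{w^+}-\dim\RN_{w^-}=\sum_{i<j}(d_ik_j-k_id_j)\equiv d(n-d)-\sum_id_i^2\equiv nd\pmod2.
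\]
This proves \eqref{ratio}.
\end{proof}

\section{MVW-involutions}

\subsection{MVW-involutions on the Betti cohomology}

The map $\phi\mapsto\breve\phi:=\phi\circ\theta$ sends $\CA_\Pi$ onto $\CA_{\Pi^\vee}$. There is also a unique $\theta$-equivariant map $F_\Pi\to F_{\Pi^\vee}$ that matches the highest weight vectors, and these maps commute with $\Aut(\C)$. Together they induce isomorphisms
\[
\theta:\RH^q(\Pi)\to\RH^q(\Pi^\vee).
\]
These isomorphisms come from an involution of $\CX$ and of its coefficient sheaf, so they commute with $\Aut(\C)$. In particular $\CR_\varepsilon$ is stable under the contragredient.

The involution preserves $\hgt$ and commutes with constant terms and Eisenstein series. So it respects the filtration \eqref{franke}. Among the partitions with $\overline\RH{}^*_S\neq0$, the partition $S_0$ is the one of greatest height. Hence the inducing datum of $\Pi^\vee$ is $\Delta_s^\vee\otimes\dots\otimes\Delta_1^\vee$, and $d(\Pi^\vee)=d(\Pi)$. Moreover $\theta$ commutes with $c$, it maps $\RI(\Pi)$ onto $\RI(\Pi^\vee)$, and
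\begin{equation}\label{lambdatheta}
\lambda^+_{\Pi^\vee}(\breve\phi)=\lambda^-_\Pi(\phi),\qquad\phi\in\RI(\Pi).
\end{equation}

For $d=0$, the next lemma is the computation of \cite[Lemma 5.3]{JLS}.

\begin{lem}\label{gausslemma}
The isomorphisms
\[
V^q_-(\Pi)\to V^q_+(\Pi^\vee),\qquad\Lambda\mapsto\SG(\omega_\Pi)^{1-n+d}\,\SG(\chi_\Pi)^{n-2d}\cdot\Lambda\circ\theta,
\]
commute with the action of $\Aut(\C)$.
\end{lem}

\begin{proof}
Let $x,x'\in\widehat{\mathcal O}^\times$. By \eqref{jacquet} and (F3), the functional $\lambda_\f^-$ transforms under $\diag(x1_d,x'1_{n-d})$ by $\chi_\Pi(x)\cdot(\omega_\Pi\chi_\Pi^{-1})(x')$. The same is therefore true of every $\Lambda\in V^q_-(\Pi)$. Since
\[
\theta(\mathbf t^+)^{-1}=\diag(t^{d-1}1_d,\,t^{n-d-1}1_{n-d})\cdot(\mathbf t^-)^{-1},
\]
formula \eqref{action} gives
\[
{}^\sigma(\Lambda\circ\theta)=\sigma\big(\omega_\Pi(t)^{n-d-1}\chi_\Pi(t)^{2d-n}\big)\cdot({}^\sigma\!\Lambda)\circ\theta.
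\]
By \eqref{gausssigma}, the Gauss sums cancel this factor.
\end{proof}

\subsection{MVW-involutions on the Archimedean cohomology}

At each place, the pieces of $\Pi^\vee$ are the contragredients of those of $\Pi$, in reverse order. The following theorem will be proved in Section \ref{secproof}.

\begin{thm}\label{piece}
Let $\tau=\tau_j$ be a piece. Then $\tilde\tau^\vee$ is a twist of $\tilde\tau$ by an algebraic character. On their common space there is an involution $\Theta_\tau$ that intertwines $\tilde\tau(g)$ with $\tilde\tau^\vee(\theta g)$ and interchanges $\lambda^+$ and $\lambda^-$. The induced involution of $\RH^q_\varepsilon(E_j\otimes\tilde\tau)$ is a scalar $\delta_\tau(q)=\pm1$.

At a complex place, $\delta_\tau(q)=1$ for $q=0,3$ and $\delta_\tau(q)=-1$ for $q=1,4$. At a real place, $\delta_\tau(q)=(-1)^q\delta_\tau$ for a sign $\delta_\tau$ independent of $q$.
\end{thm}

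By the first assertion, $\tau_j$ and $\tau_j^\vee$ share their chosen cohomology basis. For $\kappa=\bigotimes\kappa_j\in\CB^q(\Pi)$, we may thus define $\kappa^\vee\in\CB^q(\Pi^\vee)$ by reversing the order of the $\kappa_j$ at each place. Define $\sgn(\Phi)=\pm1$ by $\theta(e_\Phi^*)=\sgn(\Phi)\,e^*_{\theta\Phi}$; it is read off from \eqref{thetaE}. With $q_j=\deg\kappa_j$, put
\begin{equation}\label{delta}
\delta(\kappa):=(-1)^\eta\cdot\sgn(\Phi)\cdot\prod_j\delta_{\tau_j}(q_j)\cdot\prod_{j<j'}(-1)^{q_jq_{j'}},
\end{equation}
where the last product runs over pairs of pieces at the same place.

Define $\Theta:\RI_\infty(\Pi)\to\RI_\infty(\Pi^\vee)$ by $f\mapsto(\bigotimes\Theta_{\tau_j})\circ f\circ\theta$, with the tensor factors reversed at each place. By (P3),
\begin{equation}\label{Thetalambda}
\lambda^+_{\infty,\Pi^\vee}\circ\Theta=\lambda^-_{\infty,\Pi}.
\end{equation}
The isomorphism \eqref{delorme} is canonical, so it commutes with $\theta$. Since $\theta$ preserves Tits representatives, it maps the vector \eqref{kostant} for $\Pi$ to $\sgn(\Phi)$ times the vector for $\Pi^\vee$. Reversing a K\"unneth product produces the last factor of \eqref{delta}. Theorem \ref{piece} therefore gives
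\begin{equation}\label{Thetakappa}
\Theta\kappa=(-1)^\eta\,\delta(\kappa)\,\kappa^\vee.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

The map $\phi\mapsto\breve\phi$ on $\RI(\Pi)$ is induced from a map on the irreducible representation $\Upsilon$, and $\Theta$ is induced from a map on $\Upsilon_\infty$. By Schur's lemma, in the models of Lemma \ref{model} the former map equals $\Theta\otimes\Theta_\f$ for some $\Theta_\f:\RI_\f(\Pi)\to\RI_\f(\Pi^\vee)$. From Lemma \ref{model}, \eqref{lambdatheta} and \eqref{Thetalambda} we obtain
\[
\lambda^+_{\f,\Pi^\vee}\circ\Theta_\f=(-1)^\eta\,\lambda^-_{\f,\Pi}.
\]

Let $\Lambda\in V^q(\Pi)$, and put $\Lambda'=(\CT\Lambda)\circ\theta\in V^q(\Pi^\vee)$. Since $\theta$ commutes with $c$, Proposition \ref{isolate} shows that
\[
\xi_{\Lambda'}(\Theta\kappa)\cdot\lambda^+_{\f,\Pi^\vee}\circ\Theta_\f=\xi_\Lambda(\kappa)\cdot\lambda^-_{\f,\Pi}.
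\]
With \eqref{Thetakappa}, this gives $\langle\Lambda',\kappa^\vee\rangle=\delta(\kappa)\langle\Lambda,\kappa\rangle$.

By Proposition \ref{transfer} and Lemma \ref{gausslemma}, the isomorphisms
\[
\imath:V^q(\Pi)\to V^q(\Pi^\vee),\qquad\Lambda\mapsto\SG_\Pi\cdot\Lambda',
\]
commute with $\Aut(\C)$. Define $A^q(\Pi)\in\GL_h(\C)$ by
\[
\varpi_i(\Pi^\vee)=\sum_jA^q(\Pi)_{ij}\,\imath(\varpi_j(\Pi)).
\]
Both families of bases are equivariant, so $\sigma(A^q(\Pi))=A^q({}^\sigma\Pi)$. Pairing the last equation with $\kappa^\vee$ gives the period relation. The matrix is unique because the vectors $\Omega_\varepsilon(\Pi,\kappa)$ span $\C^h$. This proves Theorem \ref{main}. \qed

\begin{rem}\label{compare}
Let $\Pi$ be one of the representations considered in \cite{JLS}. All its segments are singletons, so $d=0$ and $c$ is an isomorphism. The functional $\lambda_\infty^+$ identifies $\RI_\infty(\Pi)$ with its Whittaker model, and $\Theta$ with the involution used there. Our class $\kappa$ of degree $q_0$ is a multiple $a(\Pi_\infty)$ of their generator, so our period is $a(\Pi_\infty)$ times theirs. Comparing \eqref{Thetakappa} with \cite[Corollary 5.7]{JLS} gives $a(\Pi_\infty^\vee)=\delta(\kappa)\,\delta_n\,a(\Pi_\infty)$, where $\delta_n$ is their sign, which depends only on $n$ and $r_1$. Thus \eqref{scalar} is $\delta_n$ times the quotient in \cite[Theorem 1.3]{JLS}.
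\end{rem}

\section{Proof of Theorem \ref{piece}}\label{secproof}

\subsection{Complex places}

Here $\tilde\tau$ is an algebraic character of $\GL_m(\C)$ with $m\leq2$. The representation $E_j\otimes\tilde\tau$ is trivial, and we take $\Theta_\tau$ to be the identity. The cohomology is the exterior algebra on the class $d\log\nu$ and, if $m=2$, a class of degree $3$ coming from $\mathrm{SL}_2(\C)$. The involution $\theta$ negates the first class. It fixes the second, because it is trivial on $\mathrm{SL}_2$. This gives the stated values.

\subsection{Real places: the involution}

Write $\tilde\tau=\rho'\times U(\rho,2)$ on $\GL_m(\R)$, where $m=k'+2k$, and let $e$ be its exponent. The entries of its infinitesimal character lie in $\Z+\frac{m-1}2$, so $2e\in\Z$. Every discrete series $\pi$ of $\GL_2(\R)$ with exponent $e$ satisfies $\pi^\vee\cong\pi\otimes\det^{-2e}$. A character of exponent $e$ satisfies the same relation provided that $e\in\Z$.

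Recall from Lemma \ref{swap} that $kk'$ is even. If a character occurs in $\rho'$, then $m$ is odd and $e$ is an entry of the infinitesimal character. If a character occurs in $\rho$, then $k'$ and $m$ are even, and $e+\frac12$ is an entry. In both cases $e\in\Z$. Hence
\[
\rho^\vee\cong\rho\otimes{\det}^{-2e},\qquad\rho'^\vee\cong\rho'\otimes{\det}^{-2e},\qquad\tilde\tau^\vee\cong\tilde\tau\otimes{\det}^{-2e}.
\]

By (P3), the representation $\tilde\tau\circ\theta$ with the framing $(\lambda^-,\lambda^+)$ is the framed product $U(\rho^\vee,2)\times\rho'^\vee$. By Lemma \ref{swap}, it is isomorphic as a framed representation to $\rho'^\vee\times U(\rho^\vee,2)$. By (P3) again, the latter is isomorphic to $\tilde\tau\otimes\det^{-2e}$ with the framing $(\lambda^+,\lambda^-)$. This gives $\Theta_\tau$. Its square commutes with the irreducible representation $\tilde\tau$ and fixes $\lambda^+$, so it is the identity.

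\subsection{Real places: the action on cohomology}

The $\theta$-equivariant map on the coefficient system fixes the highest weight vector, so it is also an involution. Its tensor product with $\Theta_\tau$ is a $\theta$-equivariant involution $\Theta'$ of $E_j\otimes\tilde\tau$. It preserves the summand $Y$ with trivial infinitesimal character, which carries all the cohomology.

The representation $\tilde\tau$ is irreducible and essentially unitary, and it is cohomological by Lemma \ref{parity}(b). By the classification of Vogan and Zuckerman \cite{VZ} and the translation principle, $Y$ is irreducible, and its restriction to $\GL_m(\R)^0$ is a sum of one or two inequivalent modules $A_{\mathfrak q}$. Let $\mathfrak p$ be the space of symmetric matrices. By \cite{VZ} again,
\[
\RH^q(\mathfrak{gl}_m,\mathrm{SO}(m);Y)=\Hom_{\mathrm{SO}(m)}(\wedge^q\mathfrak p,Y),
\]
and all these homomorphisms take values in the sum $Y_0$ of the minimal $\mathrm{SO}(m)$-types of the modules $A_{\mathfrak q}$. Each such module is determined by its minimal type, so $Y_0$ is irreducible under $\mathrm O(m)$.

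Since $w_m\in\mathrm{SO}(m)$, the pair $(\theta,\Theta')$ acts on cohomology in the same way as the pair $(g\mapsto g^{-t},\,w_m^{-1}\Theta')$. The automorphism $g\mapsto g^{-t}$ is trivial on $\mathrm O(m)$. So $w_m^{-1}\Theta'$ commutes with $\mathrm O(m)$ and acts on $Y_0$ by a scalar $\delta_\tau$. The same automorphism acts on $\wedge^q\mathfrak p$ by $(-1)^q$. Thus the action on cohomology in degree $q$ is $(-1)^q\delta_\tau$. It is an involution, so $\delta_\tau=\pm1$. This completes the proof of Theorem \ref{piece}. \qed

\begin{rem}
When $d=0$, every real piece is essentially tempered. Then \cite[Theorem 6.1 and Lemma 5.5]{JLS} evaluate the sign:
\[
\delta_\tau=(-1)^{\lfloor m^2/4\rfloor+m'(m'+1)/2},\qquad m'=\Big\lfloor\frac{m-1}2\Big\rfloor.
\]
This makes \eqref{delta} a closed formula. The evaluation is not used in the proof of Theorem \ref{main}.
\end{rem}

\end{document}
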